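\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\size}{\operatorname{size}}

\begin{document}
\title{Maximum cohomology with group ring coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an infinite group $G$ of finite cohomological dimension is either of \textbf{type FP}, or has a cohomology group $H^i(G,\Z G)$ of the largest possible cardinality, $2^{|G|}$. In particular, a group of finite cohomological dimension is a \textbf{Poincar\'e duality group} as soon as $H^*(G,\Z G)$ is infinite cyclic; neither a finiteness condition nor countability has to be assumed. The main tool is a theorem about infinite matrices over rings that are free over many subrings. It gives for those rings, in ZFC, a lower bound that Hiller, Huber and Shelah obtained for $\Z$ from the Axiom of Constructibility, and that can consistently fail for $\Z$.
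\end{abstract}

\maketitle

\section{Introduction}\label{sec_Intro}

Given a group $G$ and a nonzero commutative ring $k$, the groups $H^i(G,kG)$ describe the shape of $G$ at infinity. They are best understood when $G$ is of \textbf{type FP} over $k$, i.e., when the trivial module $k$ has a resolution of finite length by finitely generated projective $kG$-modules. For example, a group of type FP over $\Z$ satisfies $n$-dimensional Poincar\'e duality exactly when $H^i(G,\Z G)$ is zero for $i\ne n$ and infinite cyclic for $i=n$ (Bieri-Eckmann~\cite{BE}; see \cite[\S VIII.10]{BrownBook}). To use such a criterion, one must first know that the group is of type FP. The classical tests for this, due to Brown~\cite{Brown} and Strebel~\cite{Strebel}, compare the cohomology of a direct limit or direct sum of coefficient modules with the cohomology of its terms. We consider the problem of whether the groups $H^i(G,kG)$ alone decide the matter.

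For countable groups, Margolis~\cite{Margolis} has shown that they carry a great deal of information even in the absence of finiteness conditions. Extending a theorem of Farrell~\cite{Farrell}, he proved that if $G$ is countable, $k$ is a field, and $H^i(G,kG)=0$ for $i<n$, then $H^n(G,kG)$ has dimension $0$, $1$ or $\infty$, and that in the case of dimension $1$ the group satisfies coarse Poincar\'e duality.

For uncountable groups, the problem resembles that of recovering an abelian group $A$ from $\Ext(A,\Z)$, which is sensitive to the axioms of set theory. Hiller-Huber-Shelah~\cite{HHS} proved from $V=L$ that if $A$ is torsion-free and not free, and $\kappa$ is the least cardinality of a subgroup with free quotient, then $\Ext(A,\Z)$ has cardinality $2^\kappa$. On the other hand, Shelah~\cite{ShelahQ} proved that $\Ext(A,\Z)\simeq\mathbb{Q}$ is consistent. We show that nothing of the latter kind happens for groups of finite cohomological dimension. Below, ``countable'' includes ``finite''.

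\begin{theorem}[maximum cohomology]\label{thm_Main}
Suppose $k$ is a countable nonzero commutative ring, and $G$ is an infinite group with $\cd_k G<\infty$. Then exactly one of the following holds:
\begin{enumerate}[label=(\Alph*)]
\item\label{item_FP} $G$ is of type FP over $k$, and every $H^i(G,kG)$ is countable.
\item\label{item_Max} $G$ is not of type FP over $k$, and $|H^i(G,kG)|=2^{|G|}$ for some $i$.
\end{enumerate}
\end{theorem}

\noindent No $H^i(G,kG)$ can be larger than $2^{|G|}$. The assumption $\cd_kG<\infty$ cannot be omitted, since all the $H^i(G,kG)$ vanish when $G$ is free abelian of infinite rank.

\begin{corollary}[recognition of finiteness and duality]\label{cor_Duality}
Suppose $G$ is an infinite group, of any cardinality, with $\cd_\Z G<\infty$.
\begin{enumerate}[label=(\Roman*)]
\item\label{item_Criterion} $G$ is of type FP if and only if each $\Z G$-module $H^i(G,\Z G)$ has a generating set of size less than $2^{|G|}$.
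\item\label{item_Dual} If $H^i(G,\Z G)=0$ for $i\neq n$, and $H^n(G,\Z G)$ is $\Z$-torsion-free and has such a generating set, then $G$ is a duality group of dimension $n$.
\item\label{item_PD} If $H^i(G,\Z G)=0$ for $i\ne n$, and $H^n(G,\Z G)$ is infinite cyclic, then $G$ is a Poincar\'e duality group of dimension $n$.
\end{enumerate}
\end{corollary}

Only one property of uncountable group rings is needed, and we give it an ad-hoc name. All rings are nonzero and unital, and modules are left modules unless the context requires otherwise.

\begin{definition}\label{def_Ample}
A ring $R$ is \textbf{ample} if it is uncountable, and every subset of $R$ of size $<|R|$ is contained in a subring $S$ of size $<|R|$ such that $R/S$ is a free left $S$-module.
\end{definition}

For a bounded complex $C$ of projective modules, let $\boldsymbol{\size(C)}$ be the least cardinal $\kappa$ such that $C$ is homotopy equivalent to a bounded complex of $\le\kappa$-generated projective modules.

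\begin{theorem}[maximum cohomology for complexes]\label{thm_Complexes}
Suppose $R$ is either countable or ample, $C$ is a bounded complex of projective $R$-modules, and $\kappa:=\size(C)$ satisfies $\aleph_0\le\kappa\le\max(|R|,\aleph_0)$. Then
\[
\big|H^i\big(\Hom_R(C,R)\big)\big|\ \ge\ 2^\kappa \quad\text{for some } i.
\]
\end{theorem}

The same method decides the Whitehead problem over ample rings, up to the cardinality of the ring.

\begin{corollary}[Whitehead modules]\label{cor_Whitehead}
Suppose $R$ is ample, $0\to R^{(X)}\to R^{(Y)}\to M\to 0$ is exact, and $|X|\le |R|$. If $\Ext^1_R(M,R)=0$, then $M$ is projective.
\end{corollary}

We briefly compare the proofs with earlier arguments.
\begin{enumerate}[label=(\roman*)]
\item The case of a countable ring is a Baire category argument of a familiar kind, in the spirit of Gray's theorem~\cite{Gray} that $\lim^1$ of a tower of countable groups is trivial or uncountable. The main contribution of this paper is the uncountable case.
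\item The count of cohomology classes follows the plan of \cite{HHS}: split a stationary set at regular cardinals, and use Shelah's Singular Compactness Theorem at singular ones. In \cite{HHS}, diamond sequences are used to defeat all potential coboundaries.
\item Eklof-Fuchs~\cite{EF} showed that diamond is unnecessary when the coefficient module is a large direct sum, because each stage of a filtration can be given coordinates of its own. Our coefficient module is just $R$. But it becomes a large direct sum after restriction to a small subring, and each stage of a filtration is defined over such a subring.
\item Eklof-Shelah~\cite{ES} already exploited a ring that is larger than the module: they found a principal ideal domain of size $\aleph_2$ whose $\aleph_1$-generated Whitehead modules are free. For Theorem \ref{thm_Main} the complex is exactly as large as the ring, so the subring must be allowed to change from stage to stage.
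\end{enumerate}

Section \ref{sec_Prelim} gives examples of ample rings and lists the facts that we quote. Section \ref{sec_Obstructions} shows that a matrix which does not split modulo a small set has many non-split subquotients. Section \ref{sec_Cokernel} turns those subquotients into cohomology classes. Section \ref{sec_Proofs} proves the results stated above, and Section \ref{sec_Questions} contains two questions.

\section{Preliminaries}\label{sec_Prelim}

We follow Jech~\cite{Jech} for set theory and Brown~\cite{BrownBook} for group cohomology. The free module with basis $X$ is written $R^{(X)}$, and $R^X$ is the group of all functions $X\to R$.

Suppose $R$ and $S$ are as in Definition \ref{def_Ample}. Then $R$ has a left $S$-basis of the form $\{1\}\cup T$ with $1\notin T$. Since $R$ is uncountable and $|S|<|R|$, we have $|T|=|R|$. We call $(S,T)$ a \textbf{frame} for $R$, and for $t\in T$ we let $\boldsymbol{\pi_t}:R\to S$ be the corresponding coordinate map. We will use three properties of these maps: each $\pi_t$ is left $S$-linear; each $\pi_t$ vanishes on $S$; and for fixed $r\in R$, only finitely many $\pi_t(r)$ are nonzero.

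\begin{lemma}\label{lem_Examples}
The following rings are ample:
\begin{enumerate}
\item\label{item_GroupRing} $kG$, where $k$ is countable and $G$ is uncountable;
\item every algebra of countable dimension over an uncountable field $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
A subset of $kG$ of size $<|G|$ lies in $kH$ for some subgroup $H$ of size $<|G|$, and representatives of the cosets $Hg\ne H$ give a $kH$-basis of $kG/kH$.

For the second part, fix a $K$-basis $B$ of the algebra with $1\in B$. Given a subset of size $<|K|$, choose a subfield $K_0$ of size $<|K|$ that contains the structure constants and the coordinates of all members of the subset. The $K_0$-span $S$ of $B$ is a subring, and any $K_0$-basis of $K$ containing $1$ is an $S$-basis of the algebra.
\end{proof}

The next fact is the Singular Compactness Theorem of \cite{ShelahSing}, applied to direct sums of countably generated projective modules. By Kaplansky's Theorem, these are all the projective modules. See \cite[Chapter IV]{EM} or \cite[Chapter 7]{GT}.

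\begin{fact}[Shelah]\label{fact_Singular}
Suppose $\lambda$ is singular and $M$ is a $\le\lambda$-presented module over any ring. Suppose that for each regular uncountable $\nu<\lambda$ there is a family of $<\nu$-generated projective submodules of $M$ that is closed under unions of well-ordered chains of length $<\nu$, and such that every subset of $M$ of size $<\nu$ is contained in a member of the family. Then $M$ is projective.
\end{fact}

\begin{fact}\label{fact_Polish}
An analytic subgroup of a Polish abelian group is either open, or is meager and has index $2^{\aleph_0}$.
\end{fact}
\begin{proof}
Analytic sets have the Baire property, so a nonmeager analytic subgroup is open by Pettis' Theorem (\cite[9.9]{Kechris}). If a subgroup $I$ is meager, then the group has no isolated points and the equivalence relation $a-b\in I$ is meager. Mycielski's Theorem (\cite[19.1]{Kechris}) then gives a Cantor set of pairwise inequivalent points.
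\end{proof}

We also use Solovay's theorem that a stationary subset of a regular uncountable $\lambda$ is a disjoint union of $\lambda$ stationary sets (\cite[Theorem 8.10]{Jech}).

\section{Subquotients of a matrix}\label{sec_Obstructions}

In this section $R$ is any ring. Fix disjoint sets $X$ and $Y$ and a homomorphism
\[
f:R^{(X)}\to R^{(Y)},\qquad f(x)=\sum_{y\in Y} r_{xy}\,y.
\]
Its dual is $f^*:R^Y\to R^X$, where $(f^*\psi)(x)=\sum_y r_{xy}\psi(y)$. Set
\[
\boldsymbol{E(f)}:=R^X/f^*(R^Y).
\]

\begin{definition}
A set $X'\subseteq X$ is \textbf{split} if $f\restriction R^{(X')}$ has a left inverse. For an infinite cardinal $\kappa$, the map $f$ is \textbf{$\boldsymbol{\kappa}$-essential} if $|X|=\kappa$ and $|X\setminus X'|=\kappa$ for every split set $X'$.
\end{definition}

Deleting those $y$ that occur in no $f(x)$ changes neither $E(f)$ nor the collection of split sets. So whenever $f$ is $\kappa$-essential, we may and will assume that $Z:=X\cup Y$ has size $\kappa$.

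A set $A\subseteq Z$ is \textbf{closed} if $x\in A$ and $r_{xy}\ne0$ imply $y\in A$. Unions of closed sets are closed, and every finite set lies in a finite closed set. For closed sets $A\subseteq A'$, define
\[
f_{A,A'}:R^{(X\cap (A'\setminus A))}\to R^{(Y\cap (A'\setminus A))},\qquad x\mapsto\sum_{y\in Y\cap(A'\setminus A)}r_{xy}\,y .
\]
We say that \textbf{$\boldsymbol{(A,A')}$ splits} if $f_{A,A'}$ has a left inverse. If $(A,Z)$ splits, then $X\setminus A$ is a split set. Hence, when $f$ is $\kappa$-essential,
\begin{equation}\label{eq_NoSmallSplit}
(A,Z)\text{ does not split for any closed $A$ of size }<\kappa.
\end{equation}

It is convenient to regard homomorphisms of $R$-modules as modules over the ring $\Lambda$ of triangular $2\times2$ matrices over $R$. The projective $\Lambda$-modules are exactly the split monomorphisms between projective $R$-modules, so $(A,A')$ splits if and only if $f_{A,A'}$ is $\Lambda$-projective. If $A\subseteq A'\subseteq A''$ are closed, then $f_{A,A'}$ is a $\Lambda$-submodule of $f_{A,A''}$ with quotient $f_{A',A''}$. Also, a map $P\to Q$ of free $R$-modules has the projective presentation
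\[
0\to(0\to P)\to(P\xrightarrow{\ \mathrm{id}\ }P)\oplus(0\to Q)\to(P\to Q)\to0,
\]
so $f_{A,A'}$ is $\le(|A'\setminus A|+\aleph_0)$-presented over $\Lambda$.

\begin{lemma}\label{lem_Calculus}
All sets below are assumed to be closed.
\begin{enumerate}
\item\label{item_Restrict} If $A\subseteq A'\subseteq A''$ and $(A,A'')$ splits, then $(A,A')$ splits.
\item\label{item_Chain} If $\langle A_\alpha:\alpha\le\eta\rangle$ is an increasing continuous chain and each $(A_\alpha,A_{\alpha+1})$ splits, then $(A_0,A_\eta)$ splits.
\item\label{item_Singular} Suppose $A\subseteq A'$ and $|A|<|A'|=\lambda$, where $\lambda$ is singular. If $(A,B)$ splits whenever $A\subseteq B\subseteq A'$ and $|B|<\lambda$, then $(A,A')$ splits.
\end{enumerate}
\end{lemma}
\begin{proof}
For \eqref{item_Restrict}, restrict a left inverse of $f_{A,A''}$ to $R^{(Y\cap(A'\setminus A))}$, and follow it by the projection onto $R^{(X\cap(A'\setminus A))}$.

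For \eqref{item_Chain}, the $\Lambda$-modules $f_{A_0,A_\alpha}$ form a continuous chain with projective successive quotients. So $f_{A_0,A_\eta}$ is isomorphic to the direct sum of those quotients.

For \eqref{item_Singular}, apply Fact \ref{fact_Singular} to the $\Lambda$-module $f_{A,A'}$. For regular uncountable $\nu<\lambda$, use the family of all $f_{A,B}$ such that $B$ is closed, $A\subseteq B\subseteq A'$, and $|B\setminus A|<\nu$.
\end{proof}

\begin{definition}
Let $\lambda$ be regular and uncountable. A \textbf{$\boldsymbol{\lambda}$-obstruction} is an increasing continuous chain $\langle A_\alpha:\alpha<\lambda\rangle$ of closed sets, each of size $<\lambda$, such that
\[
\{\alpha<\lambda\ :\ (A_\alpha,A_{\alpha+1})\text{ does not split}\}
\]
is stationary. It lies \textbf{above} a set $A$ if $A\subseteq A_0$. Its \textbf{support} is $X\cap\big(\bigcup_\alpha A_\alpha\setminus A_0\big)$.
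\end{definition}

We obtain such chains from traces of elementary submodels and the quotients of those traces, as Cox~\cite{Cox} does for deconstructible classes of modules.

\begin{lemma}\label{lem_Regular}
Suppose $\lambda$ is regular and uncountable, $A\subseteq A'$ are closed, and $|A|<|A'|=\lambda$. Suppose that $(B,A')$ fails to split whenever $B$ is closed, $A\subseteq B\subseteq A'$, and $|B|<\lambda$. Then there is a $\lambda$-obstruction above $A$.
\end{lemma}
\begin{proof}
Fix a regular $\theta$ with $f,R,Z\in H_\theta$. Choose an increasing continuous chain $\langle\mathcal N_\alpha:\alpha<\lambda\rangle$ of elementary submodels of $(H_\theta,\in)$, each of size $<\lambda$, with $A\cup\{f,R,X,Y\}\subseteq\mathcal N_0$ and $A'\subseteq\bigcup_\alpha\mathcal N_\alpha$. If $x\in X\cap\mathcal N_\alpha$, then $\{y:r_{xy}\neq0\}$ is a finite element of $\mathcal N_\alpha$, and hence a subset of it. So each $B_\alpha:=A'\cap\mathcal N_\alpha$ is closed. Let
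\[
\Sigma:=\{\alpha<\lambda\ :\ (B_\alpha,B_\beta)\text{ does not split, for some }\beta\in(\alpha,\lambda)\}.
\]
If a club $D$ were disjoint from $\Sigma$, then Lemma \ref{lem_Calculus}\eqref{item_Chain}, applied along $D$, would show that $(B_{\min D},A')$ splits, contrary to assumption. So $\Sigma$ is stationary.

By Lemma \ref{lem_Calculus}\eqref{item_Restrict}, if $\alpha\in\Sigma$ then $(B_\alpha,B_\beta)$ fails to split for all sufficiently large $\beta$. So we can recursively define a strictly increasing continuous $e:\lambda\to\lambda$ such that $(B_{e(\alpha)},B_{e(\alpha+1)})$ does not split whenever $e(\alpha)\in\Sigma$. The fixed points of $e$ form a club, and hence $\langle B_{e(\alpha)}:\alpha<\lambda\rangle$ is a $\lambda$-obstruction.
\end{proof}

\begin{lemma}[existence of obstructions]\label{lem_Obstructions}
Suppose $\kappa$ is uncountable and $f$ is $\kappa$-essential. Then there are regular uncountable cardinals $\lambda_i\le\kappa$ ($i\in I$) with $\sum_{i\in I}\lambda_i=\kappa$, and for each $i$ a $\lambda_i$-obstruction, such that the supports of these obstructions are pairwise disjoint.
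\end{lemma}
\begin{proof}
If $\kappa$ is regular, then \eqref{eq_NoSmallSplit} and Lemma \ref{lem_Regular}, with $A=\emptyset$ and $A'=Z$, give a single $\kappa$-obstruction.

Suppose $\kappa$ is singular. We first show that if $A$ is closed and $|A|+\aleph_0\le\mu<\kappa$, then there is a $\lambda$-obstruction above $A$ for some regular $\lambda$ with $\mu<\lambda<\kappa$.

\textbf{Case 1:} every closed $A'\supseteq A$ of size $\le\mu$ has a closed superset $A''$ of size $\le\mu$ such that $(A',A'')$ does not split. Then, starting from $A$ and taking unions at limits, we get a chain of length $\mu^+$ in which no step splits. This is a $\mu^+$-obstruction, and $\mu^+<\kappa$.

\textbf{Case 2:} some closed $A'\supseteq A$ of size $\le\mu$ has no such superset. By \eqref{eq_NoSmallSplit}, $(A',Z)$ does not split. Let $A''\supseteq A'$ be a closed set of least size $\lambda$ such that $(A',A'')$ does not split. Then $\mu<\lambda\le\kappa$. By Lemma \ref{lem_Calculus}\eqref{item_Singular}, $\lambda$ is regular, and so $\lambda<\kappa$. If $B$ is closed, $A'\subseteq B\subseteq A''$, and $|B|<\lambda$, then $(A',B)$ splits by the choice of $\lambda$. Hence $(B,A'')$ does not split, by Lemma \ref{lem_Calculus}\eqref{item_Chain}. Now Lemma \ref{lem_Regular} gives a $\lambda$-obstruction above $A'$.

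Finally, fix cardinals $\langle\kappa_i:i<\operatorname{cf}(\kappa)\rangle$ cofinal in $\kappa$. Recursively choose a $\lambda_i$-obstruction, with $\kappa_i<\lambda_i<\kappa$, above the union of all the closed sets used in the earlier obstructions. That union has size $<\kappa$ because $i<\operatorname{cf}(\kappa)$. The supports are disjoint by construction.
\end{proof}

\section{The cokernel of the dual matrix}\label{sec_Cokernel}

We keep the notation of Section \ref{sec_Obstructions}. This section proves the following theorem.

\begin{theorem}\label{thm_Matrix}
Suppose $R$ is countable or ample, and $f$ is $\kappa$-essential, where $\aleph_0\le\kappa\le\max(|R|,\aleph_0)$. Then $|E(f)|\ge2^\kappa$.
\end{theorem}

\subsection{Uncountable matrices}

The first lemma produces a left inverse from a single solution of a suitable system of equations in $R$.

\begin{lemma}\label{lem_Fresh}
Let $A\subseteq A'$ be closed, and put $X':=X\cap(A'\setminus A)$. Let $(S,T)$ be a frame with $r_{xy}\in S$ for all $x\in X'$ and $y\in Y$, and let $t_x$ ($x\in X'$) be distinct members of $T$. Suppose there is a $\psi\in R^Y$ such that:
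\begin{enumerate}[label=(\alph*)]
\item\label{item_Solves} $(f^*\psi)(x)=t_x$ for all $x\in X'$; and
\item\label{item_Old} $\pi_{t_x}(\psi(y))=0$ for all $x\in X'$ and $y\in Y\cap A$.
\end{enumerate}
Then $(A,A')$ splits.
\end{lemma}
\begin{proof}
For $y\in Y\cap(A'\setminus A)$ set
\[
s(y):=\sum_{x'\in X'}\pi_{t_{x'}}(\psi(y))\,x'.
\]
The sum is finite, so $s$ extends to an $R$-linear map into $R^{(X')}$. For $x,x'\in X'$, the coefficient of $x'$ in $s(f_{A,A'}(x))$ is
\[
\sum_{y\in Y\cap(A'\setminus A)}r_{xy}\,\pi_{t_{x'}}(\psi(y))
=\sum_{y\in Y}r_{xy}\,\pi_{t_{x'}}(\psi(y))
=\pi_{t_{x'}}\big((f^*\psi)(x)\big)
=\pi_{t_{x'}}(t_x).
\]
The first equality uses \ref{item_Old} and the fact that $A'$ is closed, the second uses $S$-linearity, and the third is \ref{item_Solves}. The last term is $1$ if $x=x'$ and $0$ otherwise. So $s\circ f_{A,A'}$ is the identity.
\end{proof}

\begin{lemma}\label{lem_Many}
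Suppose $R$ is ample, $\lambda\le|R|$, and $\langle A_\alpha:\alpha<\lambda\rangle$ is a $\lambda$-obstruction with support $F$. Then there is a set $\mathcal C\subseteq R^F$ of size $2^\lambda$ such that $c-c'\ne(f^*\psi)\restriction F$ for all distinct $c,c'\in\mathcal C$ and all $\psi\in R^Y$.
\end{lemma}
\begin{proof}
Put $X_\alpha:=X\cap(A_{\alpha+1}\setminus A_\alpha)$. By continuity of the chain, these sets partition $F$. For each $\alpha$ we will choose a frame $(S_\alpha,T_\alpha)$, with coordinate maps $\pi^\alpha_t$, such that $r_{xy}\in S_\alpha$ for all $x\in X_\alpha$ and $y\in Y$. We will also choose distinct $t_x\in T_\alpha$ for $x\in X_\alpha$. The choices will ensure that, for every $\psi\in R^Y$,
\begin{equation}\label{eq_Club}
\big\{\alpha<\lambda\ :\ \pi^\alpha_{t_x}(\psi(y))=0\text{ for all }x\in X_\alpha\text{ and }y\in Y\cap A_\alpha\big\}\ \text{ contains a club.}
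\end{equation}

\textbf{Case 1: $\boldsymbol{\lambda<|R|}$.} Use the same frame $(S,T)$ for every $\alpha$, where $S$ contains $r_{xy}$ for all $x\in F$ and $y\in Y$. Let $x\mapsto t_x$ be an injection of $F$ into $T$. Given $\psi$, each set $F_y:=\{x\in F:\pi_{t_x}(\psi(y))\ne0\}$ is finite. Since $\lambda$ is regular and the chain is continuous with terms of size $<\lambda$, there are club many $\alpha$ such that $F_y\subseteq A_\alpha$ for every $y\in Y\cap A_\alpha$. As $X_\alpha\cap A_\alpha=\emptyset$, this gives \eqref{eq_Club}.

\textbf{Case 2: $\boldsymbol{\lambda=|R|}$.} Enumerate $R$ as $\{\rho_\xi:\xi<\lambda\}$. Choose $(S_\alpha,T_\alpha)$ so that $S_\alpha$ contains $\{\rho_\xi:\xi<\alpha\}$ as well as $r_{xy}$ for all $x\in X_\alpha$ and $y\in Y$. Take any distinct $t_x\in T_\alpha$ for $x\in X_\alpha$. Given $\psi$, there are club many $\alpha$ such that $\psi[Y\cap A_\alpha]\subseteq\{\rho_\xi:\xi<\alpha\}$. Every $\pi^\alpha_t$ vanishes on $S_\alpha$, so again \eqref{eq_Club} holds.

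Now partition the stationary set of those $\alpha$ for which $(A_\alpha,A_{\alpha+1})$ does not split into stationary sets $\Sigma_j$, $j<\lambda$. For $J\subseteq\lambda$, define $c_J\in R^F$ by
\[
c_J(x):=\begin{cases}t_x&\text{if }x\in X_\alpha\text{ for some }\alpha\in\bigcup_{j\in J}\Sigma_j,\\ 0&\text{otherwise.}\end{cases}
\]
Suppose that $J\neq J'$ and $c_J-c_{J'}=(f^*\psi)\restriction F$. After possibly exchanging $J$ with $J'$ and $\psi$ with $-\psi$, there is some $j\in J\setminus J'$. Pick $\alpha\in\Sigma_j$ in the set \eqref{eq_Club}. Then $(f^*\psi)(x)=t_x$ for all $x\in X_\alpha$, so $(A_\alpha,A_{\alpha+1})$ splits by Lemma \ref{lem_Fresh}. This contradicts $\alpha\in\Sigma_j$. In particular, taking $\psi=0$, the $c_J$ are distinct. So $\mathcal C:=\{c_J:J\subseteq\lambda\}$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_Matrix} for uncountable $\kappa$]
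Here $\kappa\le|R|$, so $R$ is ample. Take the obstructions given by Lemma \ref{lem_Obstructions}, with supports $F_i$, and let $\mathcal C_i\subseteq R^{F_i}$ be given by Lemma \ref{lem_Many}. Consider the functions $c\in R^X$ that vanish outside $\bigcup_iF_i$ and satisfy $c\restriction F_i\in\mathcal C_i$ for every $i$. Two distinct such functions differ on some $F_i$, so their difference is not in $f^*(R^Y)$. Since the $F_i$ are pairwise disjoint,
\[
|E(f)|\ \ge\ \prod_{i\in I}2^{\lambda_i}\ =\ 2^{\sum_{i\in I}\lambda_i}\ =\ 2^\kappa. \qedhere
\]
\end{proof}

\subsection{Countable matrices}

\begin{proof}[Proof of Theorem \ref{thm_Matrix} for $\kappa=\aleph_0$]
Enumerate $X$ without repetition as $\{x_m:m<\omega\}$.

Suppose first that $R$ is ample. Take a frame $(S,T)$ such that $S$ contains every $r_{xy}$, and take distinct $t_{j,m}\in T$ for $j,m<\omega$. For $J\subseteq\omega$ let
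\[
c_J(x_m):=\sum_{j\in J,\ j\le m}t_{j,m}.
\]
If $c_J-c_{J'}=f^*\psi$ and $j\in J\setminus J'$, put $s(y):=\sum_{m\ge j}\pi_{t_{j,m}}(\psi(y))\,x_m$. The computation in Lemma \ref{lem_Fresh} shows that $s(f(x_m))=x_m$ for all $m\ge j$. So a cofinite subset of $X$ is split, which is impossible. Hence the $c_J$ represent distinct members of $E(f)$.

Now suppose that $R$ is countable. Give $R$ the discrete topology, so that $f^*$ is a continuous homomorphism between the Polish groups $R^Y$ and $R^X$. Assume toward a contradiction that $|E(f)|<2^{\aleph_0}$. Write $Y$ as an increasing union of finite sets $Y_n$ with $Y_0=\emptyset$, and let $U_n$ be the group of those $\psi\in R^Y$ that vanish on $Y_n$. Since $U_n$ has countable index in $R^Y$, the analytic subgroup $f^*(U_n)$ has index $<2^{\aleph_0}$ in $R^X$. By Fact \ref{fact_Polish} it is open. So, writing $\delta_m\in R^X$ for the characteristic function of $\{x_m\}$, for each $n$ we have $\delta_m\in f^*(U_n)$ for all but finitely many $m$.

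Let $L$ be the cofinite set of those $m$ with $\delta_m\in f^*(U_0)$. For $m\in L$, let $n(m)$ be the largest $n\le m$ with $\delta_m\in f^*(U_n)$, and pick $\psi_m\in U_{n(m)}$ with $f^*\psi_m=\delta_m$. Then $n(m)\to\infty$, so
\[
s(y):=\sum_{m\in L}\psi_m(y)\,x_m
\]
is a finite sum for each $y$. For $l\in L$ we get $s(f(x_l))=\sum_{m\in L}\delta_m(x_l)\,x_m=x_l$. So $\{x_m:m\in L\}$ is split, which is again impossible.
\end{proof}

\section{Proofs of the main results}\label{sec_Proofs}

We use the following standard observation twice. If a bounded chain complex $D$ of projective modules is exact in all degrees $<m$, then it is the direct sum of a contractible complex and the truncation
\begin{equation}\label{eq_Truncate}
\dots\to D_{m+2}\to D_{m+1}\to\ker(\partial_m)\to0,
\end{equation}
and $\ker(\partial_m)$ is a direct summand of $D_m$.

\subsection{Proof of Theorem \ref{thm_Complexes}}

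For an integer $d$, call a complex $D$ \textbf{$\boldsymbol{d}$-reduced} if it is a bounded complex of $\le\kappa$-generated projective modules, it is homotopy equivalent to $C$, and $D_i$ is $<\kappa$-generated for every $i>d$. Such complexes exist when $d$ is large. On the other hand, suppose $C_i=0$ for all $i<m$. If $D$ were $d$-reduced with $d<m$, then \eqref{eq_Truncate} would show that $\size(C)<\kappa$. So there is a least $d$ for which a $d$-reduced complex $D$ exists.

We may assume that $D$ consists of free modules, and that $D_d$ has rank $\kappa$. To see this, work downward from the top degree. For each $i>d$, choose a $<\kappa$-generated projective $Q$ such that $D_i\oplus Q$ is free of rank $<\kappa$, and add the contractible complex $Q\xrightarrow{\mathrm{id}}Q$ in degrees $i$ and $i-1$. Next fix $l\le d$ such that $D$ vanishes below degree $l$. For each $i$ with $l\le i\le d$, add $R^{(\kappa)}\xrightarrow{\mathrm{id}}R^{(\kappa)}$ in degrees $i$ and $i-1$. By Eilenberg's swindle the nonzero terms of degree $\le d$ are now free of rank $\kappa$, and $D$ is still $d$-reduced.

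Let $B$ and $Y$ be bases of $D_d$ and $D_{d-1}$. Since $D_{d+1}$ is $<\kappa$-generated, there is a $B_0\subseteq B$ of size $<\kappa$ with $\partial(D_{d+1})\subseteq R^{(B_0)}$. Put $X:=B\setminus B_0$ and $f:=\partial\restriction R^{(X)}$.

We claim that $f$ is $\kappa$-essential. Otherwise there is a split $X'\subseteq X$ with $|X\setminus X'|<\kappa$. Then
\[
0\to R^{(X')}\xrightarrow{\ \partial\ }\partial\big(R^{(X')}\big)\to0
\]
is a contractible subcomplex of $D$, and is a direct summand in each degree. So the quotient of $D$ by this subcomplex consists of projective modules and is homotopy equivalent to $D$. Its term of degree $d$ is free on $B\setminus X'$, which has size $<\kappa$. Thus the quotient is $(d-1)$-reduced, contradicting the choice of $d$.

Extend each $c\in R^X$ by zero on $B_0$. The resulting map $D_d\to R$ vanishes on $\partial(D_{d+1})$, so it is a cocycle. This defines a homomorphism $R^X\to H^d(\Hom_R(D,R))$ whose kernel is contained in $f^*(R^Y)$. By Theorem \ref{thm_Matrix},
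\[
\big|H^d(\Hom_R(C,R))\big|=\big|H^d(\Hom_R(D,R))\big|\ \ge\ |E(f)|\ \ge\ 2^\kappa.
\]

\subsection{Proof of Theorem \ref{thm_Main} and Corollary \ref{cor_Duality}}

Set $R:=kG$, so that $|R|=|G|$. Each term of the bar resolution of $k$ has cardinality $|G|$, and hence
\begin{equation}\label{eq_Upper}
|H^i(G,kG)|\le|G|^{|G|}=2^{|G|}\quad\text{for all }i.
\end{equation}
Truncating the bar resolution gives a projective resolution $C$ of $k$ of finite length, with $\size(C)\le|G|$. By \eqref{eq_Truncate} with $m=0$, the module $k$ has a resolution of finite length by $\le\size(C)$-generated projective modules. In particular, $\size(C)$ is finite if and only if $G$ is of type FP over $k$.

Next we check that
\begin{equation}\label{eq_Size}
|G|\le\mu:=\size(C)+\aleph_0.
\end{equation}
By Schanuel's Lemma, applied to the resolution just mentioned, the augmentation ideal $I_G$ is generated as a left ideal by at most $\mu$ elements. These elements lie in $kH$ for some subgroup $H$ of size $\le\mu$. They have augmentation zero, so they annihilate the coset $H$ in the permutation module $k[G/H]$. Then all of $I_G$ annihilates that coset, so $gH=H$ for every $g\in G$. Hence $G=H$, which proves \eqref{eq_Size}.

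If $G$ is of type FP, then $G$ is countable by \eqref{eq_Size}. Each $H^i(G,kG)$ is a subquotient of a finite power of $kG$, and so is countable. This is alternative \ref{item_FP}.

If $G$ is not of type FP, then $\size(C)$ is infinite, so $\size(C)=|G|=|R|$ by \eqref{eq_Size}. The ring $R$ is countable or ample, by Lemma \ref{lem_Examples}\eqref{item_GroupRing}. Theorem \ref{thm_Complexes} and \eqref{eq_Upper} now give alternative \ref{item_Max}. This proves Theorem \ref{thm_Main}.

A $\Z G$-module with fewer than $2^{|G|}$ generators has fewer than $2^{|G|}$ elements, so part \ref{item_Criterion} of Corollary \ref{cor_Duality} follows. Under the assumptions of part \ref{item_Dual} or part \ref{item_PD}, the group is therefore of type FP. By \cite[Theorem VIII.10.1]{BrownBook}, a group of type FP is a duality group of dimension $n$ if $H^i(G,\Z G)$ is zero for $i\ne n$ and $\Z$-torsion-free for $i=n$; its dualizing module is then $H^n(G,\Z G)$. A Poincar\'e duality group is by definition a duality group whose dualizing module is infinite cyclic. This proves parts \ref{item_Dual} and \ref{item_PD}.

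\begin{remark}
There is a version of Theorem \ref{thm_Main} for an arbitrary field $k$: if $\cd_kG<\infty$ and $G$ is not of type FP over $k$, then $\dim_kH^i(G,kG)\ge2^{|G|}$ for some $i$. Indeed, let $k_0$ be the prime field. Then $G$ is not of type FP over $k_0$, and $\cd_{k_0}G\le\cd_kG$ because each $k_0G$-module $M$ is a direct summand of $k\otimes_{k_0}M$. Moreover, $k\otimes_{k_0}H^i(G,k_0G)$ embeds in $H^i(G,kG)$, since $kG$ is a direct sum of copies of $k_0G$ indexed by a basis of $k$.
\end{remark}

\subsection{Proof of Corollary \ref{cor_Whitehead}}

Let $f:R^{(X)}\to R^{(Y)}$ be the given map, so that $E(f)=\Ext^1_R(M,R)=0$. Choose a split set $X'$ for which $\kappa:=|X\setminus X'|$ is least. The module $Q:=R^{(Y)}/f(R^{(X')})$ is projective. Embed it as a direct summand of a free module, and let $g$ be the map from $R^{(X\setminus X')}$ into that free module induced by $f$. If $X''$ is split for $g$, then $X'\cup X''$ is split for $f$.

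We have $E(g)=0$. Indeed, given $c\in R^{X\setminus X'}$, extend it by zero on $X'$ and write the result as $f^*\psi$. Then $\psi$ factors through $Q$, and extends from $Q$ to the free module.

If $\kappa$ were infinite, then $g$ would be $\kappa$-essential by the choice of $X'$, contradicting Theorem \ref{thm_Matrix}. So the domain of $g$ has finite rank. Since $E(g)=0$, each of its finitely many coordinate functionals factors through $g$, and so $g$ has a left inverse. Hence $X$ is split for $f$, and $M$ is projective.

\begin{remark}
By Lemma \ref{lem_Examples}, the corollary applies to $K[t]$ for any uncountable field $K$. For instance, ZFC proves that every Whitehead $\mathbb C[t]$-module of size at most $2^{\aleph_0}$ is free. Some bound on the size is needed, because it is consistent that every principal ideal domain other than a field has a non-free Whitehead module (see the introduction of \cite{ES}).
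\end{remark}

\section{Open questions}\label{sec_Questions}

Our cocycles are built in the highest degree in which the resolution is large. The method therefore does not settle the full extension of the theorem of Farrell and Margolis to uncountable groups.

\begin{question}
Suppose $G$ is uncountable, $k$ is a field, and $H^i(G,kG)=0$ for $i<n$. Must $H^n(G,kG)$ be zero or infinite-dimensional?
\end{question}

\begin{question}
Which uncountable rings, other than the ample ones, provably satisfy the conclusion of Theorem \ref{thm_Complexes}?
\end{question}

\end{document}
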